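\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}

\title{Finite descent and the leading constant in\\ Manin's conjecture for Campana points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

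\maketitle

\begin{abstract}
Manin's conjecture for Campana points predicts an asymptotic formula for the number of such points of bounded height outside a thin set. In the form proposed by Chow, Loughran, Takloo-Bighash and Tanimoto, the leading constant is a Tamagawa volume cut out by an orbifold Brauer group. We prove that this prediction is false. The counterexample is a Fano orbifold threefold over $\Q$ with a log-anticanonical height. It has too few Campana points, so no choice of thin set can help. We also determine the correct constant for a class of compactified homogeneous spaces with finite nilpotent stabilizers, which contains the counterexample. It is obtained by descending along a finite torsor and then imposing the Brauer conditions on each twist.
\end{abstract}

\section{Introduction}

A non-zero integer is called \emph{$m$-full} if every prime that divides it does so at least $m$ times. Given homogeneous polynomials $F_1,\dots,F_r$ with integer coefficients and integers $m_1,\dots,m_r\geq 1$, one may ask how many primitive integer vectors $x$ of size at most $B$ make each $F_i(x)$ an $m_i$-full number. For instance, with $F_1=x$, $F_2=y$, $F_3=x+y$ and $m_1=m_2=m_3=2$, this is the problem of counting the coprime squareful solutions of $x+y=z$.

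Geometrically, the data are a \emph{Campana orbifold} $(X,\Delta)$, where $X$ is a variety over a number field $K$ and $\Delta=\sum_\alpha(1-1/m_\alpha)D_\alpha$. The objects to be counted are its \emph{Campana points}: the rational points whose intersection multiplicity with each $D_\alpha$, at each place outside a finite set $S$, is either $0$ or at least $m_\alpha$. Suppose that $(X,\Delta)$ is Fano, meaning that $-(K_X+\Delta)$ is ample, and that its Campana points do not form a thin set. Let $H$ be a height associated with $-(K_X+\Delta)$, and let $b$ be the rank of $\Pic X$. Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV} conjectured that, after removing a thin set, the number of Campana points with $H\leq B$ is asymptotic to
\begin{equation}\label{Eq:Manin}
c\,B(\log B)^{b-1},
\end{equation}
and they proposed a value for $c>0$. Streeter \cite{Streeter} and Shute \cite{Shute} found examples that disagree with this value. Chow, Loughran, Takloo-Bighash and Tanimoto \cite{CLTT} then proposed a corrected constant, and gave evidence for it from wonderful compactifications of adjoint groups. Their constant takes into account Brauer classes that are allowed to ramify along $D_\alpha$ to order $m_\alpha$. In the terminology of Definition \ref{Def:BrauerType} below, it is \emph{of Brauer type}.

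For questions of approximation, the Brauer group is known to be insufficient when the fundamental group is not abelian; see Harari \cite{Harari} and, for integral points on homogeneous spaces, Demarche \cite{Demarche}. We show that a non-abelian \emph{orbifold} fundamental group has the same effect on the constant in \eqref{Eq:Manin}. Write $N_H(B)$ for the number of all Campana points of height at most $B$.

\begin{theorem}\label{Thm:Counterexample}
There is a Fano Campana orbifold $(X,\Delta)$ of dimension $3$ over $\Q$, with $b=3$, such that the following hold for every large enough $S$.
\begin{enumerate}
\item[(i)] The set of Campana points is not thin.
\item[(ii)] For every constant $P$ of Brauer type and every $\varepsilon>0$, there is an adelic metric on $-(K_X+\Delta)$ whose height $H$ satisfies
\[
\limsup_{B\to\infty}\frac{N_H(B)}{B(\log B)^{2}}\leq \varepsilon\,P(H).
\]
\end{enumerate}
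In particular, the conjecture of \cite{CLTT} fails for this orbifold, whichever thin set is removed.
\end{theorem}

The threefold is a compactification of $G/\Gamma$, where $G$ is an anisotropic form of $\mathrm{PGL}_2$ and $\Gamma$ is a form of the dihedral group of order $8$. The idea of the proof is to sort the Campana points by their class in $H^1(\Q,\Gamma)$. The action of $G$ gives an upper bound for each class that is uniform enough to be summed, and it follows that finitely many classes account for all but a small part of the points. At a prime where these classes split, almost every Campana point therefore has trivial Frobenius. The Brauer group cannot predict this, because it does not distinguish a trivial Frobenius from one that lies in the commutator subgroup. This last observation goes back to \cite{Harari}.

Our second result gives the correct constant. Let $G$ be a connected semisimple $K$-group and $\Gamma\subset G$ a finite $K$-subgroup. An \emph{adapted compactification} of $U=G/\Gamma$ is a Campana orbifold $(X,\Delta)$ with a $G$-action, such that $U=X\setminus\bigcup D_\alpha$ and each $m_\alpha$ is a multiple of the ramification index $e_\alpha$ of $G\to U$ along $D_\alpha$. We call $D_\alpha$ \emph{two-sided} if the valuations of $\bar K(G)$ lying above it are invariant under right translations.

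For $x\in U(K)$, let $\Gamma_x\subset G$ be its stabilizer, and let $Y_x$ be the normalization of $X$ in the cover $G\to U$, $g\mapsto gx$. Let $Z\subset U(K)$ be the set of those $x$ for which some $D_\alpha$ has reducible preimage in $Y_x$. Finally, let $\delta$ be the indicator function of the adelic Campana points.

\begin{theorem}\label{Thm:Asymptotic}
Let $G$ be an anisotropic, absolutely almost simple $K$-group, and let $\Gamma\subset G$ be a finite $K$-subgroup with $\Gamma(\bar K)$ nilpotent. Let $(X,\Delta)$ be an adapted compactification of $G/\Gamma$ with at least one two-sided boundary divisor, and let $S$ be large enough. Then $Z$ is thin. For every adelic metric on $-(K_X+\Delta)$, the number of Campana points outside $Z$ with $H\leq B$ is $(c+o(1))B(\log B)^{b-1}$, where
\[
c=\frac{1}{(b-1)!}\sum_{x\in G(K)\backslash (U(K)\setminus Z)}\frac{1}{|\Gamma_x(K)|}\sum_{\chi}\ \lim_{s\to1^+}(s-1)^b\int_{G(\A_K)}\chi(g)\,\delta(gx)\,H(gx)^{-s}\,dg .
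\]
Here $\chi$ runs over the automorphic characters of $G(\A_K)$, and $dg$ gives $G(\A_K)/G(K)$ volume $1$. The inner sum has finitely many non-zero terms and the outer sum converges. If there is a Campana point outside $Z$, then $c>0$.
\end{theorem}

The automorphic characters come from the Brauer group of $G$. So $c$ is related to the constant of \cite{CLTT} in the way that the \'etale Brauer--Manin set is related to the Brauer--Manin set. Theorem \ref{Thm:Asymptotic} applies to our threefold with $Z=\emptyset$. The order of growth in \eqref{Eq:Manin} is thus correct there, and we disprove only the prediction for the constant.

Constants given by a sum over twists appear in the conjecture of Browning and Van Valckenborgh on squareful numbers \cite{BVV}, where the covering group is abelian, and in work around Malle's conjecture \cite{Yasuda,LS}. Counting on a homogeneous space one orbit at a time is the method of \cite{BR,GO}, where the stabilizers are connected.

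\subsection{Structure of the paper}

Sections \ref{Sec:notation} and \ref{Sec:reminders} contain the conventions and the known results that we use. Theorem \ref{Thm:Counterexample} is proved in Section \ref{Sec:counterexample}, and needs no automorphic input. Theorem \ref{Thm:Asymptotic} is proved in Section \ref{Sec:asymptotic}, by combining the estimates of Subsection \ref{Ssec:volumes} with adelic mixing. The appendix records two standard counting lemmas.

\section{Notation}\label{Sec:notation}

Throughout, $K$ is a number field with ring of adeles $\A_K$. For a finite place $v$, we write $O_v$ for the valuation ring of $K_v$, $\F_v$ for its residue field and $q_v$ for the order of $\F_v$. The norm of an ideal $\mathfrak a$ is $N\mathfrak a$. Finite sets of places $S$ always contain the archimedean ones.

If $V$ is a geometrically integral $K$-variety, a subset of $V(K)$ is \emph{thin} if it lies in the image of the rational points under a generically finite morphism to $V$ with no rational section. The source of this morphism may be reducible.

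A \emph{Campana orbifold} is a pair $(X,\Delta)$, where $X$ is smooth, projective and geometrically integral, and $\Delta=\sum_\alpha(1-1/m_\alpha)D_\alpha$. The $m_\alpha$ are positive integers, and the $D_\alpha$ are finitely many smooth prime divisors with normal crossings. We put $U=X\setminus\bigcup D_\alpha$.

We call $S$ \emph{large enough} if all the fixed data have good reduction outside $S$. This means that $X$ has a smooth projective model on which the $D_\alpha$ extend to smooth divisors with relative normal crossings, and that the groups, actions, torsors, differential forms and decompositions into geometric components under discussion spread out. It also means that $S$ contains the places dividing the orders of the finite groups involved. Models are denoted by calligraphic letters.

For $v\notin S$ and $x\in U(K_v)$, let $n_{\alpha,v}(x)$ be the intersection multiplicity of $x$ with $\mathcal D_\alpha$, and put $\bn_v(x)=(n_{\alpha,v}(x))_\alpha$. We say that $x$ is \emph{integral} if $\bn_v(x)=0$. A vector $\bn$ is \emph{admissible} if each $n_\alpha$ is $0$ or at least $m_\alpha$, and $x$ is a \emph{local Campana point} if $\bn_v(x)$ is admissible. For $v\in S$, every point of $U(K_v)$ is a local Campana point. A \emph{Campana point} is a point of $U(K)$ that is a local Campana point at every place. We write $\bm_\alpha$ for the vector with entry $m_\alpha$ at $\alpha$ and $0$ elsewhere.

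Adelic metrics are continuous at every place and come from a model at almost every place. We use the letter $H$ both for a metric on $-(K_X+\Delta)$ and for its height.

\section{Reminders}\label{Sec:reminders}

\subsection{Reminders on the conjectural constant}

A metric $H$ defines a measure $\tau_{H,v}=|\omega|_v/\|\omega\|_v$ on the local Campana points at $v$, where $\omega$ is any rational top-degree form, viewed as a section of $K_X+\Delta$. The Tamagawa measure $\tau_H$ is the product of the $\tau_{H,v}$, multiplied by convergence factors that do not depend on $H$.

Let $\Br(X,\Delta)\subset\Br U$ be the group of classes whose residue along each $D_\alpha$ is killed by $m_\alpha$. For almost all $v$, a given class $\beta$ of this kind vanishes at the points with $m_\alpha\mid n_{\alpha,v}$ for all $\alpha$. The proportions of the remaining local Campana points are summable over $v$. Hence $\sum_v\inv_v\beta(x_v)$ is a finite sum for $\tau_H$-almost every $(x_v)$. For a finite subgroup $\mathfrak b\subset \Br(X,\Delta)$, let $\mathfrak b^\perp$ be the set where this sum vanishes for all $\beta\in\mathfrak b$.

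\begin{definition}\label{Def:BrauerType}
A \emph{constant of Brauer type} is a function $P$ from the adelic metrics on $-(K_X+\Delta)$ to $\R_{>0}$ of the form
\[
P(H)=\lim_{i\to\infty}a_i\,\tau_H(\mathfrak b_i^\perp),
\]
where the real numbers $a_i>0$ and the finite subgroups $\mathfrak b_i\subset\Br(X,\Delta)$ do not depend on $H$.
\end{definition}

The constant conjectured in \cite{CLTT} has this form. There the $\mathfrak b_i$ exhaust the relevant Brauer group, and $a_i$ is the order of $\mathfrak b_i$ modulo constant classes, multiplied by an invariant of the effective cone. We shall use nothing else about it. In particular, it does not matter whether transcendental classes are included.

\subsection{Reminders on torsors}

Let $f\colon V\to U$ be a torsor under a finite $K$-group $\Gamma$, with ramification index $e_\alpha$ along $D_\alpha$. We say that the fibre of $f$ over $x\in U(K_v)$ is \emph{unramified} if it has a point over an unramified extension of $K_v$. When $f$ is a quotient map $G\to G/\Gamma$, two points over a field $F\supset K$ have isomorphic fibres if and only if they lie in the same $G(F)$-orbit.

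\begin{lemma}\label{Lem:Abhyankar}
Let $S$ be large enough, $v\notin S$ and $x\in U(K_v)$.
\begin{enumerate}
\item[(i)] If $e_\alpha\mid n_{\alpha,v}(x)$ for all $\alpha$, then $f^{-1}(x)$ is unramified.
\item[(ii)] There is a local Campana point $x'$ such that the torsors $f^{-1}(x')$ and $f^{-1}(x)$ are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
The completed local ring of $\mathcal X$ at the reduction of $x$ is $O_v[[t_1,\dots,t_d]]$, where $t_1,\dots,t_r$ are equations for the boundary divisors through that point. Let $e_1,\dots,e_r$ be their ramification indices. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the torsor is trivialized by an unramified extension of $O_v$ together with the $t_i^{1/e_i}$, $i\leq r$. This gives (i). It also shows that, on the residue class of $x$, the fibre depends only on the classes of the $t_i(x)$ in $K_v^*/K_v^{*e_i}$. For (ii), multiply each $t_i(x)$ with $i\leq r$ by the $e_i$-th power of an element of large valuation.
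\end{proof}

\subsection{Reminders on automorphic characters and mixing}

This subsection is needed only in Section \ref{Sec:asymptotic}. Let $G$ be connected and absolutely almost simple. An \emph{automorphic character} is a continuous unitary character of $G(\A_K)$ that is trivial on $G(K)$.

\begin{lemma}\label{Lem:characters}
Every automorphic character has the form $g\mapsto\exp(2\pi i\sum_v\inv_v\beta(g_v))$ for a class $\beta\in\ker(\Br G\to\Br G_{\bar K})$. For a finite set of places $S'$, only finitely many of them are trivial on $\prod_{v\notin S'}\mathcal G(O_v)$.
\end{lemma}

\begin{proof}
Let $\widetilde G\to G$ be the simply connected cover, with kernel $F$. An automorphic character $\chi$ is trivial on the perfect group $\widetilde G(K_v)$ at an isotropic place $v$, hence on $\widetilde G(\A_K)$ by strong approximation. The cokernel of $\widetilde G(\A_K)\to G(\A_K)$ is an open subgroup of $\prod'_vH^1(K_v,F)$. By the Hasse principle for $\widetilde G$, it meets the image of $H^1(K,F)$ exactly in the image of $G(K)$; see \cite[Ch.~6 and 7]{PR} for these facts. So $\chi$ extends to a character of $\prod'_vH^1(K_v,F)$ that is trivial on $H^1(K,F)$. By Poitou--Tate duality this character is given by a class in $H^1(K,\widehat F)$, and we take for $\beta$ its cup product with the torsor $\widetilde G\to G$. The last assertion holds because $G$ has finite class number and each $H^1(K_v,F)$ is finite.
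\end{proof}

\begin{theorem}[Gorodnik--Maucourant--Oh \cite{GMO}]\label{Thm:mixing}
Let $\phi,\psi\in L^2(G(\A_K)/G(K))$, with $\phi$ orthogonal to all automorphic characters. Then $\langle g\cdot\phi,\psi\rangle\to0$ as $g$ leaves every compact subset of $G(\A_K)$.
\end{theorem}

\section{Insufficiency of the Brauer group}\label{Sec:counterexample}

This section is devoted to Theorem \ref{Thm:Counterexample}.

\begin{remark}\label{Rmk:thin}
It is essential that Theorem \ref{Thm:Counterexample} bounds the number of \emph{all} Campana points from above. A subset of a thin set is thin. So, if some thin set had a larger order of growth than \eqref{Eq:Manin}, one could keep a suitable part of it and raise the constant at will. We therefore need an example with $Z=\emptyset$, and this is the purpose of the arithmetic choices in Subsection \ref{Ssec:threefold}.
\end{remark}

\subsection{Preliminaries: volumes of adelic orbits}\label{Ssec:volumes}

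In this subsection $G$ is any connected semisimple $K$-group, of dimension $d$, and $\Gamma\subset G$ is a finite nilpotent $K$-subgroup. We write $f\colon G\to U=G/\Gamma$ for the quotient map, and we fix an adapted compactification $(X,\Delta)$ and a large enough $S$. The variety $U$ has no non-constant units and has finite Picard group, so $b$ is the number of divisors $D_\alpha$.

An invariant top-degree form $\omega_G$ on $G$ is bi-invariant, so it descends to a form $\omega$ on $U$. Write $\operatorname{div}\omega=-\sum\kappa_\alpha D_\alpha$. We have $\kappa_\alpha\geq1$, because $\omega^{-1}$ is a wedge product of vector fields on $X$ that are tangent to the boundary. Put
\[
\lambda_\alpha=\kappa_\alpha-1+\frac1{m_\alpha}>0,\qquad c_\alpha=m_\alpha\lambda_\alpha=m_\alpha(\kappa_\alpha-1)+1\geq 1,
\]
so that $-(K_X+\Delta)\sim_\Q\sum\lambda_\alpha D_\alpha$.

Fix a metric $H$. Its local heights are $H_v=\|\omega\|_v$, and $\tau_{H,v}=H_v^{-1}|\omega|_v$. We choose a finite set $S'\supset S$ outside which $H_v(x)=q_v^{\sum\lambda_\alpha n_{\alpha,v}(x)}$. For $v\notin S'$, let $\mu_v$ be the Haar measure on $G(K_v)$ with $\mu_v(\mathcal G(O_v))=1$. It equals $(1+O(q_v^{-1/2}))|\omega_G|_v$.

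Let $x\in U(K)\setminus Z$. We attach to it the following objects:
\begin{itemize}
\item the product $\ff_x$ of the primes $v\notin S'$ at which $f^{-1}(x)$ is ramified;
\item the unique prime divisor $E_{x,\alpha}\subset Y_x$ above $D_\alpha$, and the algebraic closure $K_{x,\alpha}$ of $K$ in its function field;
\item the number $r_{\alpha,v}$ of primes of $K_{x,\alpha}$ of degree one above $v$;
\item for $v\notin S'$, the sets $R_v(\bn)=\{g\in G(K_v):\bn_v(gx)=\bn\}$.
\end{itemize}
The cover $g\mapsto gx$ is the twist of $f$ by $f^{-1}(x)$. Hence $K_{x,\alpha}/K$ has bounded degree and is unramified outside $S'$ and $\ff_x$, so its discriminant is $O(N\ff_x^{O(1)})$. \emph{All implied constants in this subsection are independent of $x$ and $v$.}

\begin{lemma}\label{Lem:local}
Let $v\notin S'$ and $q=q_v$.
\begin{enumerate}
\item[(i)] For every $\bn$, we have $\mu_v(R_v(\bn))\ll q^{\sum(\kappa_\alpha-1)n_\alpha}$.
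\item[(ii)] If $v\mid\ff_x$, then $R_v(0)$ and all the $R_v(\bm_\alpha)$ are empty.
\item[(iii)] If $v\nmid\ff_x$, then $\mu_v(R_v(0))=1$ and $\mu_v(R_v(\bm_\alpha))=(r_{\alpha,v}+O(q^{-1/2}))\,q^{c_\alpha-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Over $\bar K$, the map $g\mapsto gx$ is a right translation followed by $f$. So it pulls $\omega$ back to $\omega_G$, and it is at most $|\Gamma|$-to-one. The points of $\mathcal X(O_v)$ with multiplicities $\bn$ have volume $O(q^{-\sum n_\alpha})$ for the measure defined by the model. On this set, $|\omega|_v$ is $q^{\sum\kappa_\alpha n_\alpha}$ times that measure.

(ii) The fibres of $f$ over $gx$ and $x$ are isomorphic, and $e_\alpha\mid m_\alpha$. Apply Lemma \ref{Lem:Abhyankar}(i).

(iii) Twisting the normalization of $\mathcal X$ in $f$ by the unramified torsor $f^{-1}(x)$, we obtain a model $\mathcal Y_x$ of $Y_x$ over $O_v$. The part of $\mathcal Y_x$ above $\mathcal U$ is a left $\mathcal G$-torsor over $O_v$, which is trivial by Lang's theorem. Thus $R_v(0)$ is a single coset of $\mathcal G(O_v)$.

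Above the points of $\mathcal D_\alpha$ that lie on no other boundary divisor, $\mathcal Y_x$ is smooth, and $\mathcal D_\alpha$ pulls back to $e_\alpha$ times a smooth divisor $\mathcal E^\circ_\alpha$. Along this divisor $\omega_G$ has a pole of order $e_\alpha(\kappa_\alpha-1)+1$. The set $R_v(\bm_\alpha)$ consists of the points that meet $\mathcal E_\alpha^\circ$ with multiplicity $m_\alpha/e_\alpha$. Those with a given reduction in $\mathcal E^\circ_\alpha(\F_v)$ have $|\omega_G|_v$-volume
\begin{equation}\label{Eq:fibre}
(1-q^{-1})\,q^{1-d}\,q^{m_\alpha(\kappa_\alpha-1)} .
\end{equation}
Finally, $|\m7E|=r_{\alpha,v}q^{d-1}+O(q^{d-3/2})$ for $\m7E=\mathcal E_\alpha^\circ(\F_v)$, by the Lang--Weil estimate. This is uniform in $x$, because twisting does not change the geometric fibre.
\end{proof}

An admissible vector other than $0$ and the $\bm_\alpha$ satisfies $\sum n_\alpha/m_\alpha\geq1+1/\max m_\alpha$. Moreover $\kappa_\alpha-1-s\lambda_\alpha=-(1+c_\alpha(s-1))/m_\alpha$. Summing geometric series in Lemma \ref{Lem:local}(i), we find an $\eta>0$, depending only on $(X,\Delta)$, such that
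\begin{equation}\label{Eq:error}
\sum_{\substack{\bn\text{ admissible}\\ \bn\neq0,\ \bn\neq\bm_\alpha\ \forall\alpha}}\mu_v(R_v(\bn))\,q_v^{-s\sum\lambda_\alpha n_\alpha}+\sum_\alpha q_v^{c_\alpha-3/2-c_\alpha s}\ \ll\ q_v^{-1-2\eta}\qquad(s\geq1-\eta).
\end{equation}
At a place $v\in S'$, the measure $H_v^{-s}|\omega|_v$ is locally comparable to $\prod|t_\alpha|_v^{s\lambda_\alpha-\kappa_\alpha}$ times a smooth measure, where $t_\alpha$ is an equation for $D_\alpha$. Since $\lambda_\alpha-\kappa_\alpha>-1$, it has finite mass for $s\geq1-\eta$, after decreasing $\eta$ if necessary.

Consider the height ball
\[
\mathcal B_x(B)=\{g\in G(\A_K):\delta(gx)=1,\ H(gx)\leq B\}.
\]
Let $V_x(B)$ be its volume for a fixed Haar measure, and let $M_x(B)=|G(K)\cap\mathcal B_x(B)|$.

\begin{proposition}\label{Prop:upper}
For $x\in U(K)\setminus Z$ and $B\geq2$, we have
\[
V_x(B),\ M_x(B)\ \ll\ N\ff_x^{-1-\eta}\,B(\log B)^{b-1}.
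\]
Let $w\notin S'$ be a place not dividing $\ff_x$. If we count only those $g$ for which $g_wx$ is not integral, then the bound holds with an extra factor $q_w^{-1}$.
\end{proposition}

\begin{proof}
We use positive measures on $\R_{>0}$ and multiplicative convolution. Write $[h]$ for the point mass at $h$, and put $\|\rho\|=\int h^{-1}d\rho(h)$. This quantity is multiplicative under convolution.

Let $\nu_v$ be the image under $g\mapsto H_v(gx)$ of the Haar measure on the set of $g\in G(K_v)$ for which $gx$ is a local Campana point. Then $V_x(B)$ is the mass of $(0,B]$ for the convolution of all the $\nu_v$. Define
\[
z_\alpha=\sum_{\mathfrak a}N\mathfrak a^{c_\alpha-1}\,[N\mathfrak a^{c_\alpha}],
\]
where $\mathfrak a$ runs over the non-zero integral ideals of $K_{x,\alpha}$ prime to $S'$. Let $z$ be the convolution of the $z_\alpha$. It is a convolution of local factors $z_v$, and
\[
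z_v\geq[1]+\sum_\alpha r_{\alpha,v}q_v^{c_\alpha-1}[q_v^{c_\alpha}].
\]
By Lemma \ref{Lem:local} and \eqref{Eq:error}, there are measures $\rho_v$ on $[1,\infty)$ with $\|\rho_v\|\ll q_v^{-1-2\eta}$ such that, for $v\notin S'$,
\[
\nu_v\leq z_v*([1]+\rho_v)\quad\text{if }v\nmid\ff_x,\qquad\qquad \nu_v\leq z_v*\rho_v\quad\text{if }v\mid\ff_x .
\]
For $v\in S'$, we have $\|\nu_v\|\ll1$ and $H_v$ is bounded away from $0$. Hence the convolution of all the $\nu_v$ is at most $z*\rho$, where $\rho$ is supported on a fixed interval $[h_0,\infty)$ with $h_0>0$, and $\|\rho\|\ll_\epsilon N\ff_x^{-1-2\eta+\epsilon}$.

Lemma \ref{Lem:ideals} gives $z_\alpha([1,T])\ll_\epsilon N\ff_x^{\epsilon}\,T$. By partial summation,
\begin{equation}\label{Eq:z}
z([1,T])\ll_\epsilon N\ff_x^{\epsilon}\,T(1+\log T)^{b-1}\qquad(T\geq1).
\end{equation}
Since $V_x(B)\leq\int z([1,B/h])\,d\rho(h)$, the bound for $V_x(B)$ follows. The extra condition at $w$ replaces $\nu_w$ by a measure $\nu'_w$ on $[1,\infty)$ with $\|\nu'_w\|\ll q_w^{-1}$, and we include this measure as a factor of $\rho$.

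To pass from volumes to points, choose a compact neighbourhood of the identity
\[
W=W_{S'}\times\prod_{v\notin S'}\mathcal G(O_v)\subset G(\A_K)
\]
such that $W^{-1}W\cap G(K)=\{1\}$, and such that $W$ preserves $\delta$ and changes $H$ by a factor of at most $2$. This is possible because, for each $v$, the ratio $H_v(gy)/H_v(y)$ extends to a continuous function on $G(K_v)\times X(K_v)$ that equals $1$ at $g=1$. Note that $W$ does not depend on $x$. The sets $W\gamma$ with $\gamma\in G(K)\cap\mathcal B_x(B)$ are disjoint and contained in $\mathcal B_x(2B)$, so $M_x(B)\ll V_x(2B)$. The condition at $w$ is preserved by $W$ as well.
\end{proof}

The $G(K)$-orbits in $U(K)$ inject into $H^1(K,\Gamma)$. So Lemma \ref{Lem:nilpotent} gives
\begin{equation}\label{Eq:sum}
\sum_{x\in G(K)\backslash (U(K)\setminus Z)}N\ff_x^{-1-\eta}<\infty .
\end{equation}
This is the only use that we make of the nilpotence of $\Gamma$ in the counting arguments.

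\subsection{The threefold}\label{Ssec:threefold}

Let $\HH=(-1,-1)$ be Hamilton's quaternion algebra over $\Q$, and let $G=\mathrm{PGL}_1(\HH)$. We identify $G$ with the rotation group of $\Q^3$ for the standard scalar product.

On the plane orthogonal to $(1,1,1)$, take coordinates $u_1,u_2$ relative to the basis $(1,-1,0)$, $(1,1,-2)$, and put $\xi=u_1+\sqrt{-3}\,u_2$. The quadratic form on this plane is $2\xi\bar\xi$. With $\theta=2+\sqrt{-3}$, the equation
\[
\theta\,\xi^4=\bar\theta\,\bar\xi^4
\]
defines a Galois-stable set of four real lines, spaced at angles of $\pi/4$. They form two perpendicular pairs, which we call \emph{frames}. The frames have equations $(\xi/\bar\xi)^2=\pm\bar\theta/\sqrt7$. Since $\theta\bar\theta=7$, an element of the Galois group preserves each frame if it fixes $\sqrt7$, and exchanges them otherwise.

Let $\Gamma\subset G$ be the $\Q$-subgroup generated by the half-turns about these four lines. It is geometrically dihedral of order $8$, and the two frames correspond to its two conjugacy classes of non-central involutions. Put $U=G/\Gamma$.

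The group $G$ is the complement in $\PP(\HH)=\PP^3$ of the quadric $Q$ of elements of reduced norm zero. Over $\bar\Q$, we identify $\HH$ with the $2\times2$ matrices, and the conic $C$ of $\HH$ with $\PP^1$. For $t\in C(\bar\Q)$, let $L_t\subset Q$ be the line of matrices that kill $t$. These lines are pairwise disjoint and stable under left translations.

Let $\gamma\neq1$ be an element of finite order, with fixed points $t,t'$ on $C$. The fixed locus of right translation by $\gamma$ is $L_t\cup L_{t'}$, and $\gamma$ acts on the normal bundle of each of these lines by a scalar of the same order as $\gamma$. The points of $C$ with non-trivial stabilizer in $\Gamma$ form a set $\Sigma=\Sigma_1\cup\Sigma_2$. Here $\Sigma_1$ consists of two points with stabilizer of order $4$, and $\Sigma_2$ consists of eight points with stabilizer of order $2$, two for each of the four lines.

Let $Y$ be the blow-up of $\PP^3$ along the ten lines $L_t$ with $t\in\Sigma$. Write $E_t$ for the exceptional divisors, $Q'$ for the strict transform of $Q$, and $h$ for the hyperplane class. The right action of $\Gamma$ on $Y$ is free outside the $E_t$. The stabilizer of a point of $E_t$ is cyclic and fixes $E_t$ pointwise. Hence $X=Y/\Gamma$ is smooth. As $Q'$ meets the $E_t$ transversally, $X\setminus U$ is a union of three smooth prime divisors with normal crossings:
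\begin{itemize}
\item the image $D_0$ of $Q'$, with $e_0=1$;
\item the image $D_1$ of the $E_t$ with $t\in\Sigma_1$, with $e_1=4$;
\item the image $D_2$ of the $E_t$ with $t\in\Sigma_2$, with $e_2=2$. It has two disjoint geometric components, which are conjugate and defined over $\Q(\sqrt7)$.
\end{itemize}
We take $(m_0,m_1,m_2)=(5,4,2)$, that is,
\[
\Delta=\tfrac45D_0+\tfrac34D_1+\tfrac12D_2 .
\]
Then $(X,\Delta)$ is an adapted compactification of $U$ with $b=3$, and $D_0$ is two-sided.

\begin{lemma}\label{Lem:Fano}
The orbifold $(X,\Delta)$ is Fano.
\end{lemma}

\begin{proof}
The pullback of $-(K_X+\Delta)$ to $Y$ is
\[
-K_Y-\tfrac45Q'=\Big(4h-\sum_tE_t\Big)-\tfrac45\Big(2h-\sum_tE_t\Big)=\tfrac15\Big(2h+\sum_{t\in\Sigma}(h-E_t)\Big).
\]
The blow-down and the projections from the ten lines embed $Y_{\bar\Q}$ in $\PP^3\times(\PP^1)^{10}$, and the right-hand side is the restriction of an ample class.
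\end{proof}

\begin{lemma}\label{Lem:Zempty}
The set $Z$ is empty.
\end{lemma}

\begin{proof}
Let $x=y\Gamma\in U(\Q)$, with $y\in G(\bar\Q)$, so that $\Gamma_x=y\Gamma y^{-1}$. Right translation by $y$ shows that $Y_x$ is the blow-up of $\PP^3$ along the lines $L_t$ with $t\in y\Sigma$. The preimage of $D_0$ is geometrically irreducible. It remains to show that the Galois group acts transitively on $y\Sigma_1$ and on $y\Sigma_2$.

All elements of $\Gamma$ are real. A non-trivial class in $H^1(\R,\Gamma)$ is therefore given by a half-turn, and twists the sum of three squares into an indefinite form. So $H^1(\R,\Gamma)\to H^1(\R,G)$ has trivial kernel, and $U(\R)$ is a single $G(\R)$-orbit. Thus all elements of $\Gamma_x$ are real. Since $C(\R)=\emptyset$, complex conjugation exchanges the two fixed points of each non-trivial element. This settles $y\Sigma_1$. For $y\Sigma_2$, it is now enough to prove transitivity on the four axes of the non-central involutions of $\Gamma_x$.

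As $\Gamma_x$ is an inner twist of $\Gamma$, its two frames are still exchanged precisely by the elements that move $\sqrt7$. Suppose that the action on the four axes is not transitive. Then there is an orbit consisting of one axis from each frame. These two axes are defined over $\Q(\sqrt7)$ and conjugate, so they are spanned by vectors $a_\pm=a\pm\sqrt7\,a'$ with $a,a'\in\Q^3$. The axes meet at an angle of $\pi/4$, whence
\[
0\neq(a_+\cdot a_-)^2=|a_+\times a_-|^2=28\,|a\times a'|^2 .
\]
Since $a_+\cdot a_-$ is rational, it follows that $7$ is a sum of three rational squares. This is false.
\end{proof}

The commutator subgroup of $\Gamma$ is its centre $\{1,\sigma\}$. Let $p\notin S$ be a prime such that $\Gamma$ is constant over $\Q_p$. The fibre of $f$ over an integral point of $U(\Q_p)$ is unramified, so it has a Frobenius conjugacy class in $\Gamma$. Let $A_p$ and $A'_p$ be the sets of integral points for which this class is $\{1\}$ and $\{\sigma\}$ respectively. Both sets are open and closed in $X(\Q_p)$.

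\begin{lemma}\label{Lem:half}
Let $H$ be a metric that comes from the model at $p$. For every finite subgroup $\mathfrak b\subset\Br(X,\Delta)$,
\[
\tau_H\big(\{(x_v)\in\mathfrak b^\perp:x_p\notin A_p\}\big)\geq\tfrac12\,\tau_H(\mathfrak b^\perp).
\]
\end{lemma}

\begin{proof}
Write $U=\widetilde G/\widetilde\Gamma$ with $\widetilde G=\mathrm{SL}_1(\HH)$. The group $\widetilde\Gamma$ is geometrically generalized quaternion of order $16$. It has trivial Schur multiplier, and the same abelianization as $\Gamma$. The Picard and Brauer groups of $\mathrm{SL}_{2,\bar\Q}$ vanish, so the Hochschild--Serre spectral sequence gives
\[
\Pic U_{\bar\Q}=\Hom(\Gamma^{\mathrm{ab}},\bar\Q^*),\qquad\Br U_{\bar\Q}=0 .
\]
Therefore $G/\langle\sigma\rangle\to U$ is a universal torsor. By \cite[Thm.~4.1.1]{Sko}, every class in $\Br U$ is the sum of a constant class and the cup product of this torsor with an element of $H^1(\Q,\Pic U_{\bar\Q})$. The torsor is trivial at all points of $A_p\cup A_p'$. So every Brauer class is constant on $A_p\cup A'_p$.

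By Lang's theorem, each of $A_p$ and $A_p'$ is the union of exactly $|\mathcal G(\F_p)|/8$ residue classes of $\mathcal U(\Z_p)$. They therefore have the same $\tau_{H,p}$-measure. By Fubini's theorem, the disjoint subsets of $\mathfrak b^\perp$ defined by $x_p\in A_p$ and by $x_p\in A'_p$ have the same $\tau_H$-measure. The first one thus has measure at most $\frac12\tau_H(\mathfrak b^\perp)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Counterexample}}

We use the orbifold of Subsection \ref{Ssec:threefold}, which is Fano by Lemma \ref{Lem:Fano}. We require $S$ to contain an odd prime, so that $\widetilde G=\mathrm{SL}_1(\HH)$ has strong approximation outside $S$.

\begin{proof}[Proof of (i)]
The group $\widetilde\Gamma$ has a Galois-stable cyclic subgroup of index $2$, so it is supersolvable as a group with Galois action. For homogeneous spaces of simply connected semisimple groups with such stabilizers, Harpaz and Wittenberg \cite{HW} prove that the rational points are dense in the Brauer--Manin set of a smooth compactification. Hence $U$ has weak approximation outside a finite set of places, and $U(\Q)$ is not thin \cite[\S3.5]{Serre}.

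Let $\Omega\subset U(\Q)$ be thin. It is contained in $F(\Q)\cup\bigcup_i\pi_i(V_i(\Q))$, where $F$ is a proper closed subset and the $\pi_i\colon V_i\to U$ are finitely many finite morphisms of degree at least $2$ from normal integral varieties. Choose $x\in U(\Q)$ outside this union, and let $\varphi\colon\widetilde G\to U$ be the map $g\mapsto gx$. A rational section of $\widetilde G\times_UV_i\to\widetilde G$ would be a morphism, because $\pi_i$ is finite and $\widetilde G$ is normal. Its value at the identity would give a rational point of $V_i$ above $x$. So there is no such section, and $\varphi^{-1}(\Omega)$ is thin in $\widetilde G(\Q)$.

By Hilbert's irreducibility theorem in the form of \cite{Ekedahl} and \cite[\S\S3.5--3.6]{Serre}, there is a finite set $T$ of primes outside $S$, at all of which $x$ is integral, and a non-empty open subset of $\prod_{p\in T}\widetilde{\mathcal G}(\Z_p)$ that contains no element of $\varphi^{-1}(\Omega)$.

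For $p\notin S$, the set of $g\in\widetilde G(\Q_p)$ such that $gx$ is a local Campana point is open. It contains $\widetilde{\mathcal G}(\Z_p)$ if $x$ is integral at $p$. It is non-empty in every case, by Lemma \ref{Lem:Abhyankar}(ii) applied to $\widetilde G\to U$. Strong approximation now gives $g\in\widetilde G(\Q)$ such that $gx$ is a Campana point outside $\Omega$.
\end{proof}

\begin{proof}[Proof of (ii)]
Start with any metric $H_0$, and let $S'$ be as in Subsection \ref{Ssec:volumes}. For a set $\Omega$ of Campana points, put
\[
\overline d(\Omega)=\limsup_{B\to\infty}\frac{|\{x\in\Omega:H_0(x)\leq B\}|}{B(\log B)^2}.
\]
By Lemma \ref{Lem:Zempty}, Proposition \ref{Prop:upper} applies to every $G(\Q)$-orbit in $U(\Q)$. By \eqref{Eq:sum}, the value of $\overline d$ on the set of all Campana points is a finite number $d_0$.

Let $\varepsilon'>0$. Again by \eqref{Eq:sum}, there are points $x_1,\dots,x_n\in U(\Q)$ such that the Campana points outside $\bigcup G(\Q)x_j$ form a set with $\overline d\leq\varepsilon'$. Let $p\notin S'$ be a prime that splits completely in the splitting fields of $\Gamma$ and of all the fibres $f^{-1}(x_j)$. The fibre over any point of $G(\Q)x_j$ is then trivial over $\Q_p$. So such a point lies in $A_p$ as soon as it is integral at $p$. By the last assertion of Proposition \ref{Prop:upper}, the Campana points of $\bigcup G(\Q)x_j$ that are not integral at $p$ form a set with $\overline d=O(1/p)$. Taking $p$ large, we get
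\begin{equation}\label{Eq:concentration}
\overline d\big(\{x\text{ Campana}:x\notin A_p\}\big)\leq2\varepsilon' .
\end{equation}

Let $\Lambda$ be a power of $p$ with $d_0/\Lambda\leq\varepsilon'$. Define a new metric $H$ by multiplying the local height $H_{0,p}$ by $\Lambda$ on the open and closed set $A_p$, and changing nothing else. Then \eqref{Eq:concentration} gives
\[
\limsup_{B\to\infty}\frac{N_H(B)}{B(\log B)^2}\leq2\varepsilon'+\frac{d_0}{\Lambda}\leq3\varepsilon'.
\]
The measures $\tau_H$ and $\tau_{H_0}$ agree on the set $\{x_p\notin A_p\}$. By Lemma \ref{Lem:half}, we have $\tau_H(\mathfrak b^\perp)\geq\frac12\tau_{H_0}(\mathfrak b^\perp)$ for every $\mathfrak b$, and therefore $P(H)\geq\frac12P(H_0)$. It suffices to take $\varepsilon'=\varepsilon P(H_0)/6$.
\end{proof}

\section{The asymptotic formula}\label{Sec:asymptotic}

We now work under the hypotheses of Theorem \ref{Thm:Asymptotic}, with the notation of Subsection \ref{Ssec:volumes}. The space $G(\A_K)/G(K)$ is compact, and we give it volume $1$. In Subsection \ref{Ssec:lemmas} we fix $x\in U(K)\setminus Z$ such that $V_x$ is not identically zero, and implied constants may depend on $x$.

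\subsection{Lemmas on a single orbit}\label{Ssec:lemmas}

Put $J=\prod_{v\notin S'}\mathcal G(O_v)$, and let $\mathfrak X$ be the finite group of automorphic characters that are trivial on $J$. For an automorphic character $\chi$, put
\[
I_x(s,\chi)=\int_{G(\A_K)}\chi(g)\,\delta(gx)\,H(gx)^{-s}\,dg\qquad(\Re s>1).
\]
This vanishes unless $\chi\in\mathfrak X$, because $\delta$ and $H$ are $J$-invariant.

\begin{lemma}\label{Lem:Tauberian}
For $\chi\in\mathfrak X$, the limit $\ell_x(\chi)=\lim_{s\to1^+}(s-1)^bI_x(s,\chi)$ exists, and
\[
\int_{\mathcal B_x(B)}\chi(g)\,dg=\Big(\frac{\ell_x(\chi)}{(b-1)!}+o(1)\Big)B(\log B)^{b-1}.
\]
We have $\ell_x(1)>0$. If $x$ is a Campana point, then $\sum_{\chi\in\mathfrak X}\ell_x(\chi)>0$.
\end{lemma}

\begin{proof}
Let $\beta$ correspond to $\chi$ as in Lemma \ref{Lem:characters}. Its residue along $E_{x,\alpha}$ is geometrically trivial, so it is a character of the absolute Galois group of $K_{x,\alpha}$. At a place of good reduction, the invariant of $\beta$ at a local point is, up to sign, the intersection multiplicity times the value of the residue at Frobenius. Hence there are Hecke characters $\psi_\alpha$ of $K_{x,\alpha}$, of finite order, with the following property for almost all $v$. The character $\chi_v$ is trivial on $R_v(0)$, and it equals $\psi_\alpha(w)$ on the part of $R_v(\bm_\alpha)$ that reduces to the component of $\mathcal E_\alpha^\circ$ indexed by the degree one prime $w\mid v$.

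By Lemma \ref{Lem:local}, applied to each of these components, and by \eqref{Eq:error}, we obtain
\[
I_x(s,\chi)=\Phi(s,\chi)\prod_\alpha L\big(1+c_\alpha(s-1),\psi_\alpha\big),
\]
where $\Phi(s,\chi)$ is an Euler product that converges absolutely on a half-plane $\Re s>1-\eta'$ with $\eta'>0$. So $I_x(s,\chi)$ is holomorphic on $\Re s\geq1$, except for a pole of order at most $b$ at $s=1$. For $\chi=1$ all local factors are positive at $s=1$, so the order is exactly $b$. The asymptotic formula follows from Delange's Tauberian theorem \cite{Delange}, applied to the non-negative weights $1$, $2+\Re\chi$ and $2+\Im\chi$.

Let $\mathfrak X_0\subset\mathfrak X$ be the subgroup of characters that are trivial on $R_v=R_v(0)\cup\bigcup_\alpha R_v(\bm_\alpha)$ for almost all $v$. If $\chi\notin\mathfrak X_0$, then some $\psi_\alpha$ is non-trivial, and $\ell_x(\chi)=0$. The function $\sum_{\chi\in\mathfrak X_0}\chi$ is non-negative. It equals $|\mathfrak X_0|$ on a set $W'\times\prod_{v\notin S''}R_v$, where $S''$ is finite and $W'$ is a neighbourhood of the identity in $\prod_{v\in S''}G(K_v)$. If $x$ is a Campana point and $W'$ is small, then $\delta(gx)=1$ on this set. The integral of $H(gx)^{-s}$ over it again has a pole of order $b$ at $s=1$, which proves the last assertion.
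\end{proof}

Let $D_0$ be a two-sided boundary divisor. Let $\mathcal P$ be the set of places $v\notin S'$ with $r_{0,v}>0$. For $v\in\mathcal P$, put $C_v=R_v(\bm_0)$. After discarding finitely many places, we may assume that $x$ is integral at each $v\in\mathcal P$ and that $\mu_v(C_v)>0$. The next lemma is a version of the equidistribution of Hecke points \cite{COU}.

\begin{lemma}\label{Lem:Hecke}
Let $\phi$ be a continuous $J$-invariant function on $G(\A_K)/G(K)$ that is orthogonal to $\mathfrak X$. Then
\[
\sup_{g\in G(\A_K)}\Big|\frac1{\mu_v(C_v)}\int_{C_v}\phi(ag)\,d\mu_v(a)\Big|\longrightarrow0\qquad(v\in\mathcal P,\ q_v\to\infty).
\]
\end{lemma}

\begin{proof}
The set $C_v$ is left $\mathcal G(O_v)$-invariant. We first show that it is almost right invariant.

Write $E=E_{x,0}$. Over $\bar K$, the cover $g\mapsto gx$ differs from $f$ by a right translation. So the valuations defined by the geometric components of $E$ are right invariant. The order of a rational function along $E\times G$ can be computed on a general fibre of $Y_x\times G\to G$. Hence the birational automorphism $(a,k)\mapsto(ak,k)$ of $Y_x\times G$ preserves the local ring at the generic point of $E\times G$. It therefore restricts to an isomorphism $O\to O'$ between open neighbourhoods of that point, compatibly with $E\times G$. We may assume that $O$ and $O'$ meet no other boundary divisor.

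Spread this isomorphism out. For almost all $v$, if $(a,k)\in C_v\times\mathcal G(O_v)$ reduces to a point of $O$, then $ak\in C_v$. By \eqref{Eq:fibre}, the fibres of the reduction map $C_v\to\mathcal E_0^\circ(\F_v)$ have equal measure. Also $|\mathcal E^\circ_0(\F_v)|\gg q_v^{d-1}$ for large $v\in\mathcal P$. So the pairs $(a,k)$ with $ak\notin C_v$ form a proportion $O(q_v^{-1})$ of all pairs. It follows that the function
\[
F_v(a)=\frac1{\mu_v(C_v)}\int_{\mathcal G(O_v)}1_{C_v}(ak)\,d\mu_v(k)
\]
is within $O(q_v^{-1})$ of $1_{C_v}/\mu_v(C_v)$ in $L^1$-norm.

It is now enough to show that $T_v\phi(g)=\int F_v(a)\phi(ag)\,d\mu_v(a)$ tends to $0$ uniformly. The function $F_v$ is a $\mathcal G(O_v)$-bi-invariant probability density. It vanishes on $\mathcal G(O_v)=R_v(0)$, so its support leaves every compact subset of $G(\A_K)$ as $q_v\to\infty$. Being $J$-invariant and orthogonal to $\mathfrak X$, the function $\phi$ is orthogonal to all automorphic characters. By Theorem \ref{Thm:mixing}, $T_v\phi\to0$ weakly.

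On the other hand, the functions $T_v\phi$ are $J$-invariant and bounded by $\sup|\phi|$, and $T_v$ commutes with left translation by $\prod_{w\in S'}G(K_w)$. So they form an equicontinuous family on a compact space. By the Arzel\`a--Ascoli theorem, the convergence is uniform.
\end{proof}

\begin{lemma}\label{Lem:equidistribution}
For $\phi$ as in Lemma \ref{Lem:Hecke}, we have $\int_{\mathcal B_x(B)}\phi(g)\,dg=o(B(\log B)^{b-1})$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. Remove finitely many places from $\mathcal P$, so that the supremum in Lemma \ref{Lem:Hecke} is at most $\epsilon$ for all $v\in\mathcal P$, and enumerate the remaining places.

Consider the part of $\mathcal B_x(B)$ on which a given $v$ is the first place of $\mathcal P$ with $g_v\in C_v$. The local height is constant on $C_v$, and $C_vx$ consists of local Campana points. So this part is the product of $C_v$ and a set of adelic points away from $v$. The integral of $\phi$ over it is therefore at most $\epsilon$ times its volume in absolute value. Together, these parts contribute at most $\epsilon V_x(B)$.

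It remains to bound the volume of the part on which $g_v\notin C_v$ for all $v\in\mathcal P$. We repeat the proof of Proposition \ref{Prop:upper}, including the finitely many discarded places as factors of $\rho$. The factor $z_0$ is no longer needed. If $b\geq2$, the volume is $O(B(\log B)^{b-2})$, by \eqref{Eq:z} with $b-1$ in place of $b$. If $b=1$, it is at most $\rho((0,B])$, which is $o(B)$ because $\|\rho\|<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Asymptotic}}

\begin{proof}
Let $Y$ be the normalization of $X$ in $f\colon G\to U$. Let $K_1/K$ be a finite Galois extension over which $\Gamma$ is constant and all geometric boundary components of $Y$ are defined. Suppose that $f^{-1}(x)$ is connected over $K_1$. Then the Galois group of $K_1$ acts on the geometric boundary components of the twist $Y_x$ through all of $\Gamma$. Since $\Gamma$ is transitive on the components above a given geometric component of $D_\alpha$, the preimage of each $D_\alpha$ in $Y_x$ is irreducible over $K$. So $Z$ is contained in the set of points whose fibre is disconnected over $K_1$, which is thin \cite[\S3.3]{Serre}.

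Next, let $x\in U(K)\setminus Z$. We claim that
\begin{equation}\label{Eq:orbit}
M_x(B)=\Big(\frac1{(b-1)!}\sum_{\chi\in\mathfrak X}\ell_x(\chi)+o(1)\Big)B(\log B)^{b-1}.
\end{equation}
If $V_x$ is identically zero, then so are $M_x$ and all the $I_x(s,\chi)$. Otherwise we use the smoothing argument of \cite{DRS}. Given $\epsilon>0$, shrink the neighbourhood $W$ from the proof of Proposition \ref{Prop:upper} so that it changes $H$ by a factor of at most $e^\epsilon$ and lies in the kernel of every $\chi\in\mathfrak X$. Let $\psi\geq0$ be a continuous $J$-invariant function with support in $W$ and integral $1$. Put $\phi(g)=\sum_{\gamma\in G(K)}\psi(g\gamma^{-1})$. Unfolding gives
\[
\int_{\mathcal B_x(e^{-\epsilon}B)}\phi\ \leq\ M_x(B)\ \leq\ \int_{\mathcal B_x(e^{\epsilon}B)}\phi .
\]
We have $\langle\phi,\chi\rangle=1$ for all $\chi\in\mathfrak X$, so $\phi-\sum_{\chi\in\mathfrak X}\chi$ is orthogonal to $\mathfrak X$. We apply Lemmas \ref{Lem:Tauberian} and \ref{Lem:equidistribution}, and then let $\epsilon\to0$. This proves \eqref{Eq:orbit}.

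The orbit $G(K)x$ contains $M_x(B)/|\Gamma_x(K)|$ Campana points of height at most $B$. By Proposition \ref{Prop:upper} and \eqref{Eq:sum}, we may sum \eqref{Eq:orbit} over the orbits outside $Z$ using dominated convergence. This gives the asymptotic formula and the convergence of the series for $c$. Each term of that series is non-negative by \eqref{Eq:orbit}. The term of an orbit that contains a Campana point is positive by Lemma \ref{Lem:Tauberian}.
\end{proof}

\appendix

\section{Appendix: Two counting lemmas}

Both lemmas are standard. The argument for the second is the one used to count nilpotent extensions, as in \cite{KM}.

\begin{lemma}\label{Lem:ideals}
Let $L$ be a number field of degree at most $n$ and discriminant $d_L$. For $T\geq1$, the number of non-zero integral ideals of $L$ of norm at most $T$ is $O_{n,\epsilon}(|d_L|^\epsilon\,T)$.
\end{lemma}

\begin{proof}
Comparing $\zeta_L$ with $\zeta^n$ gives the bound $T(1+\log T)^{n-1}$, which suffices when $T\leq|d_L|^2$. In general, the number is at most $e\sum_{\mathfrak a}e^{-N\mathfrak a/T}$. By Mellin inversion and the convexity bound for $\zeta_L$ on $\Re s=1/2$, this sum is $T\operatorname{Res}_{s=1}\zeta_L+O_n(|d_L|T^{1/2})$. The residue is $O_{n,\epsilon}(|d_L|^\epsilon)$, which settles the case $T\geq|d_L|^2$.
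\end{proof}

\begin{lemma}\label{Lem:nilpotent}
Let $\Gamma$ be a finite nilpotent $K$-group that is unramified outside $S'$ and has order invertible outside $S'$. There is a constant $C$ such that, for every set $T$ of $r$ further places, at most $C^{r+1}$ classes of $H^1(K,\Gamma)$ are unramified outside $S'\cup T$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Galois group of the maximal extension of $K$ unramified outside $S'\cup T$. If $A$ is the centre of $\Gamma$, the non-empty fibres of $H^1(\Pi,\Gamma)\to H^1(\Pi,\Gamma/A)$ are orbits of $H^1(\Pi,A)$. By induction, we may therefore assume that $\Gamma$ is abelian. Since tame inertia is procyclic, a class has at most $|\Gamma|$ possible restrictions to the inertia group at each place of $T$. The classes for which all these restrictions vanish are unramified outside $S'$, and there are finitely many of them.
\end{proof}

\end{document}
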